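\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cS}{\mathcal{S}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\QQ}{\mathbb{Q}}\newcommand{\one}{\mathbf{1}}
\newcommand{\ad}{\mathrm{ad}}\newcommand{\pt}{\mathrm{pt}}\newcommand{\rev}{\mathrm{rev}}
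\newcommand{\sVec}{\mathrm{sVec}}\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}

\title{Fusion subcategories of categories of modules of Type D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\footnotesize
\noindent Let $R$ be the regular algebra of a nontrivial Tannakian category of simple currents in the modular tensor category $\cC(\fg,k)$. For every simple Lie algebra $\fg$ and level $k$ we classify all fusion subcategories of $\cC(\fg,k)_R$, degenerate or not, and local or not. This solves a problem of Schopieray, proves his two conjectures, and answers his question on factorization in Type A. The classification extends to products whose nonpointed factors contain no noninvertible simple object of integer squared dimension. As an application, the Witt group relations among the $\cC(\fg,k)$ with $\fg$ of bounded rank involve only finitely many levels.
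\end{abstract}

\section{Introduction}

A group $H$ of simple currents with trivial twist in $\cC(\fg,k)$ determines a connected \'etale algebra $R$, said to be of Type D. Its modules form a fusion category $\cC(\fg,k)_R$, and its local modules form a modular tensor category $\cC(\fg,k)_R^0$. Theorem \ref{th:main} classifies the fusion subcategories of both. Each fusion subcategory of $\cC(\fg,k)_R$ is pointed or contains the adjoint subcategory, apart from explicit exceptions for orthogonal Lie algebras at levels $2$ and $4$ and for five further pairs $(\fg,k)$. Theorem \ref{th:product} treats semisimple Lie algebras. Theorem \ref{th:witt} shows that, for Lie algebras of bounded rank, no Witt group relation among the classes $[\cC(\fg,k)]$ involves a large level.

The fusion subcategories of $\cC(\fg,k)$ were classified by Sawin \cite{Saw}, and we use his theorem throughout. The closest earlier work is that of Schopieray \cite[Theorem 1]{Sch} on nondegenerate fusion subcategories of $\cC(\fg,k)_R^0$. It leaves the degenerate subcategories in Types A and D undetermined, and their classification is posed there as Problem 1. Corollary \ref{cor} solves that problem, proves Conjectures 1 and 2 of \cite{Sch}, and answers Question 1 of \cite{Sch} negatively. We also find nondegenerate subcategories for $(\fsl_8,2)$, $(\fsp_{16},1)$, $(E_6,3)$ and $(\fso_8,4)$ which are absent from the list in \cite{Sch}. (All comparisons are with the arXiv version.)

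The existence of the exceptions is largely to be expected, and the main point here is that there are no others. The case $(\fsl_2,8)$ is well known \cite{DNO}. The orthogonal exceptions at level $4$ reflect level-rank duality with $\fso_4$. Most of them appear in \cite{Sch}; see also \cite{EJP}, and \cite{EM} for a categorical form of this duality. The factorizations for $(E_6,3)$ and $(\fsp_{16},1)$ are suggested by the entries $E_{6,3}G_{2,1}^3$ and $C_{8,1}F_{4,1}^2$ in Schellekens' list \cite{Sche}. Local modules at level $2$ were studied in \cite{GRR,Sch}. Witt group relations in rank at most $2$ are the subject of \cite{DNO,Sch}, and certain infinite orthogonal families are treated in \cite{NRWZ}.

The argument of \cite{Sch} estimates dimensions in a Deligne product, and a degenerate subcategory provides no such product. We instead borrow the notion of a \emph{component} from finite group theory. Irrationality of dimensions forces each fusion subcategory either to contain or to centralize each component. If $\cC(\fg,k)_R^0$ has more than one component, then $\beta\otimes\beta^*$ contains a fixed point of a nontrivial simple current for every noninvertible $\beta$ in the root lattice. Taking $\beta$ to be a root leaves very few possibilities.

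Section \ref{sec:pre} collects the results we need. Theorem \ref{th:main} is proved in Section \ref{sec:main}, products are treated in Section \ref{sec:prod}, and the Witt group in Section \ref{sec:witt}. Section \ref{sec:open} records what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Braided fusion categories}

All fusion categories are pseudounitary over $\mathbb{C}$ and carry the spherical structure with positive dimensions. Twists are denoted by $\theta$. We write $\langle X\rangle$ for the fusion subcategory generated by $X$, and $\cD\vee\cE$ for the one generated by $\cD$ and $\cE$. The subcategory $\cD_\pt$ is generated by the invertible objects of $\cD$, and $\cD_\ad$ by all $X\otimes X^*$ with $X$ simple.

For fusion subcategories $\cD,\cE$ of a modular category $\cB$, let $\cD'$ denote the relative commutant in $\cB$. The following facts are in \cite{Mug}, \cite[Section 6]{GN} and \cite[Section 3]{DGNO}.
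\begin{itemize}
\item[(B1)] $\cD''=\cD$, $(\cD\cap\cE)'=\cD'\vee\cE'$ and $\dim\cD\dim\cD'=\dim\cB$. If $\cD$ is nondegenerate, then $\cB\simeq\cD\boxtimes\cD'$.
\item[(B2)] $(\cB_\pt)'=\cB_\ad$. Also $\cD_\ad$ centralizes $\cE$ if and only if $\cD$ centralizes $\cE_\ad$.
\item[(B3)] $\dim(\cD\vee\cE)\dim(\cD\cap\cE)=\dim\cD\dim\cE$.
\end{itemize}
Objects of a symmetric fusion category have integer dimension, by Deligne's theorem. A fusion category is \emph{weakly integral} if its dimension is an integer, or equivalently if $\dim(X)^2\in\ZZ$ for all simple $X$ \cite[Proposition 8.27]{ENO}.

\begin{definition}
A fusion category is \emph{irrational} if each simple object $X$ with $\dim(X)^2\in\QQ$ is invertible.
\end{definition}

\subsection{Fusion categories from Lie theory}

Let $\cC=\cC(\fg,k)$ and $\kappa=k+h^\vee$, and let $Q\subset P$ be the root and weight lattices. We refer to \cite{BK} for dimensions and twists. Simple objects are dominant weights of level at most $k$. We write them in terms of the affine fundamental weights $\Lambda_i$, the finite ones $\omega_i$ (Bourbaki numbering), or the usual coordinates $(\ell_1,\dots,\ell_n)$ in Types B, C and D. Each summand of a fusion product is a summand of the classical tensor product. The two products agree if the levels of the factors sum to at most $k$. We identify $\fsp_4=\fso_5$ and $\fsl_4=\fso_6$.

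Except for $(E_8,2)$, the group $Z$ of invertible objects is isomorphic to the center of the simply connected group and acts by symmetries of the affine Dynkin diagram. The universal grading group is then $P/Q$, and $\cC_\ad$ is spanned by the weights in $Q$. For $\fso_N$ we put $J=(k,0,\dots,0)$, and for even $N$ we put $J_+=(k/2,\dots,k/2)$. Transposition of partitions identifies the fusion rings of $\cC(\fsp_{2n},k)$ and $\cC(\fsp_{2k},n)$ \cite[Theorem 5.1]{Gan02}.

\medskip\noindent\textbf{Sawin's theorem} \cite[Theorem 1]{Saw}. \emph{Unless $k=2$ and $\fg$ has Type B, D, $E_7$ or $E_8$, every fusion subcategory of $\cC$ is pointed or contains $\cC_\ad$.}\medskip

The excluded categories are weakly integral, except for $\cC(E_7,2)$. That category is the product of an Ising category with $\cC(\fg_2,1)$, and its nontrivial simple current has twist $-1$. The next lemma can be extracted from the work of Gannon and Schopieray \cite{GS}; we include a short proof.

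\begin{lemma}\label{lem:irr}
If $(\fg,k)\neq(E_7,2)$, then $\cC$ is irrational or weakly integral. If $\cC$ is weakly integral, is not pointed, and has a nontrivial simple current with trivial twist, then $(\fg,k)$ is $(\fsl_2,4)$, $(\fsl_3,3)$, $(\fsp_8,1)$, or $(\fso_N,2)$ with $N\geq5$.
\end{lemma}

\begin{proof}
The Galois conjugates of $\dim X$ have absolute value at most $\dim X$, and $\dim(X)^2\in\QQ$ exactly when they all equal $\pm\dim X$. By the triangle inequality, this property passes from $X$ and $Y$ to the summands of $X\otimes Y$. So the simple objects with this property span a fusion subcategory. If it is pointed, then $\cC$ is irrational. If it contains $\cC_\ad$, then $\dim\cC=|Z|\dim\cC_\ad$ is an integer. Sawin's theorem gives the first claim.

For $\kappa\leq6$ the second claim follows by inspecting the twists of the simple currents. Let $\kappa\geq7$ and $[j]=\sin(j\pi/\kappa)/\sin(\pi/\kappa)$. One of $(\kappa-1)/2$, $\kappa/2-1$, $\kappa/2-2$ is an integer $a$ coprime to $\kappa$ with $3\kappa/10\leq a\leq\kappa/2$. A Galois automorphism $\sigma$ raising $e^{2\pi i/\kappa}$ to the power $a$ satisfies $|\sigma[j]|<5/4$ for all $j$. In Type C, use $2\kappa$ in place of $\kappa$. For the defining representation $V$ we obtain the following bounds.
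\[
\begin{array}{c|c|c|c}
(\fg,k)&\dim V&\dim V\text{ exceeds}&|\sigma\dim V|\text{ is below}\\\hline
\fsl_n,\ k\geq2&[n]&1.8&5/4\\
\fso_N,\ k\geq3&[N-1]+1&2.8&9/4\\
\fsp_{2n},\ n\geq3,\ k\geq2&[2n+1]-1&3&9/4\\
E_6,\ k\geq3&[17]+[9]+1&3.6&7/2\\
E_7,\ k\geq4&[28]+[18]+[10]&5&15/4
\end{array}
\]
The first three lower bounds come from $[2]$, $[2]+1$ and $[5]-1$. The last two come from the smallest level, since $\dim V$ increases with $k$. None of these categories is weakly integral. The category $\cC(\fsp_{2n},1)$ has the fusion rules of $\cC(\fsl_2,n)$. All other cases are pointed, are listed in the lemma, or have no nontrivial simple current with trivial twist.
\end{proof}

\subsection{De-equivariantization and algebras of Type D}

Let $H$ be a group of invertible objects with trivial twist in a modular category $\cC$. Put $R=\bigoplus_{h\in H}h$, and let $G$ be the character group of $H$. For simple $\lambda$, let $H_\lambda$ be its stabilizer and $\ov\lambda=\lambda\otimes R$ its free module. The free module functor is monoidal, and it is braided on the commutant of $H$. We use the following standard facts \cite[Section 4]{DGNO}, \cite{Mug2}.
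\begin{itemize}
\item[(D1)] $\cC_R$ is a braided $G$-crossed category whose trivial component is the modular category $\cC_R^0$. In particular $X\otimes Y\cong g(Y)\otimes X$ when $X$ has degree $g$.
\item[(D2)] Each simple module is a summand of some $\ov\lambda$, with $\lambda$ unique up to $H$. It is local exactly when $\lambda$ centralizes $H$, and then its twist is $\theta(\lambda)$. The simple summands of $\ov\lambda$ form one $G$-orbit, so their common dimension is $\dim\lambda$ divided by an integer.
\item[(D3)] $\End(\ov\lambda)$ is a twisted group algebra of $H_\lambda$, on which $G$ acts through its characters. So each $g$ trivial on $H_\lambda$ fixes all summands of $\ov\lambda$. If $H_\lambda$ is cyclic, then $\ov\lambda$ is a sum of $|H_\lambda|$ distinct simple modules, and every other $g$ moves them.
\end{itemize}

\section{Fusion subcategories of $\cC(\fg,k)_R$}\label{sec:main}

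Call a fusion subcategory of $\cC_R$ \emph{exceptional} if it is not pointed and does not contain $(\cC_R)_\ad$. By (B1) and (B2), a subcategory of $\cC_R^0$ which is not exceptional is pointed or is the commutant of a pointed subcategory.

Put $\cT_N=\cC(\fsl_2,N)_\ad$. Thus $\cT_3$ is the Fibonacci category with twist $e^{4\pi i/5}$. For $4\mid N$, let $\cU_N$ be the category of local modules over the nontrivial algebra of Type D in $\cC(\fsl_2,N)$. Subgroups $H$ are considered up to automorphisms of $\fg$.

\begin{theorem}\label{th:main}
Let $H$ be a nontrivial group of simple currents with trivial twist in $\cC=\cC(\fg,k)$, with regular algebra $R$. The exceptional fusion subcategories of $\cC_R$ are exactly the following.
\begin{itemize}
\item[(a)] In the cases tabulated below there is a braided equivalence $\cC_R^0\simeq\cK^{\boxtimes m}\boxtimes\cP$. Here $\cP$ is pointed with $\ZZ/4\ZZ$ fusion for $\fsl_8$, and is trivial otherwise. The exceptional subcategories are the products of a nonempty proper subset of the $m$ factors with a fusion subcategory of $\cP$.
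\[
\begin{array}{c|cccccccc}
\fg&\fsl_2&\fsl_8&\fsp_{16}&E_6&\fso_8&\fsp_8&\fso_{N},\ N\geq5\text{ odd}&\fso_N,\ 4\mid N\geq12\\\hline
k&8&2&1&3&4&2&4&4\\
|H|&2&2&2&3&4&2&2&4\\
\cK&\cT_3^\rev&\cT_3&\cT_3&\cT_3^\rev&\cT_3&\cT_5&\cT_N^\rev&\cU_N^\rev\\
m&2&2&2&3&4&2&2&2
\end{array}
\]
\item[(b)] For $\fg=\fso_N$ with $N\geq6$ even, $k=4$ and $H=\{\one,J\}$, there are two. They lie in $\cC_R^0$, are commutants of one another, and are braided equivalent to $\cT_N^\rev$.
\item[(c)] For $\fg=\fso_{8s}$ with $s\geq2$, $k=2$ and $H=\{\one,J_+\}$, there is the subcategory $\langle\ov{\omega_d}\rangle$ for each divisor $d$ of $4s$ with $3\leq d<2s$. If $s$ is even, there are also the commutants in $\cC_R^0$ of each of the two invertible summands of $\ov{\omega_{2s}}$. If $s=2$, there are in addition four Ising subcategories of $\cC_R^0$.
\end{itemize}
If $\cC$ is irrational, the pointed subcategories of $\cC_R$ correspond to the subgroups of $Z/H$, and those containing $(\cC_R)_\ad$ correspond to the lattices between $Q$ and $P$ which contain the weights in $H$.
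\end{theorem}

The proof occupies Sections \ref{ss:comp}--\ref{ss:wi}. When $\cC$ is pointed there is nothing to prove.

\subsection{Components}\label{ss:comp}

In this subsection $\cB$ is any modular category.

\begin{definition}
A \emph{component} of $\cB$ is an irrational, nonpointed fusion subcategory whose proper fusion subcategories are all pointed.
\end{definition}

\begin{lemma}\label{lem:key}
Let $\cD,\cE\subset\cB$ be fusion subcategories with $\cD\cap\cE$ pointed. Let $X\in\cD$, $Y\in\cE$ and $W\subset X\otimes Y$ be simple. Then the largest subobject of $W\otimes W^*$ lying in $\cD$ has dimension a positive rational multiple of $\dim(X)^2$.
\end{lemma}

\begin{proof}
Give the real Grothendieck ring the inner product $(\ ,\ )$ making the simple objects orthonormal. Put $\rho=\sum_U\dim(U)U$, summed over the simple objects of $\cD$. The dimension in question is $(\rho W,W)$.

On the span of the simple objects occurring in $\rho Y$, multiplication by $\rho$ is a symmetric matrix with strictly positive entries. Since $\rho^2=\dim(\cD)\rho$, both $\rho W$ and $\rho Y$ are positive eigenvectors. They are therefore proportional, which gives
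\[
(\rho W,W)=\frac{(\rho Y,W)^2}{(\rho Y,Y)}.
\]
The summands of $Y\otimes Y^*$ lying in $\cD$ are invertible, so the denominator is a positive integer. Suppose $W\subset U\otimes Y$ with $U\in\cD$ simple. Then $\Hom(U\otimes Y,X\otimes Y)\neq0$, so $X^*\otimes U$ and $Y\otimes Y^*$ share a simple summand. It is invertible, whence $\dim U=\dim X$. So $(\rho Y,W)$ is a positive integer multiple of $\dim X$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $\cK$ be a component of $\cB$. Then $\cK=\cK_\ad$, and the following hold.
\begin{itemize}
\item[(i)] If $W\in\cB_\ad$ is simple and $W\notin\cK'$, then $W\otimes W^*$ contains a noninvertible simple object of $\cK$.
\item[(ii)] Each fusion subcategory of $\cB$ either contains $\cK$ or centralizes $\cK$, and not both.
\item[(iii)] If $\cB$ is irrational, then each nonpointed fusion subcategory contains a component, and the components generate $\cB_\ad$.
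\end{itemize}
\end{lemma}

\begin{proof}
If $X\in\cK$ is simple and noninvertible, then $X\otimes X^*$ has irrational dimension. So $\cK_\ad$ is not pointed, and it equals $\cK$. Hence $\cB_\pt\subset\cK'$. As $\cK$ is not symmetric, $\cK\cap\cK'$ is pointed. Therefore $\cK\vee\cK'=(\cK\cap\cK')'$ contains $\cB_\ad$.

In (i) we can thus write $W\subset X\otimes Y$ with $X\in\cK$ and $Y\in\cK'$ simple. The object $X$ is noninvertible since $W\notin\cK'$. By Lemma \ref{lem:key}, the part of $W\otimes W^*$ in $\cK$ has irrational dimension. This proves (i).

If $\cD$ does not contain $\cK$, then $\cD\cap\cK$ is pointed, so $\cD_\ad\subset\cK'$ by (i). By (B2), $\cD$ centralizes $\cK_\ad=\cK$. Both alternatives cannot hold, since $\cK$ is not symmetric. This proves (ii).

If $\cB$ is irrational, its components are its minimal nonpointed subcategories. The commutant of their join contains no component, so it is pointed. Hence the join contains $\cB_\ad$, and it equals $\cB_\ad$ because each component is its own adjoint subcategory.
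\end{proof}

Let $\cK_1,\dots,\cK_m$ be the components of $\cB$. By (ii) they centralize one another. For $I\subset\{1,\dots,m\}$ put $\cK_I=\bigvee_{i\in I}\cK_i$. Again by (ii), each fusion subcategory $\cD$ satisfies
\begin{equation}\label{eq:interval}
\cK_I\subset\cD\subset(\cK_{I^c})'
\end{equation}
for a unique $I$. Suppose that $\cB$ is irrational and $\cB_\ad$ has no nontrivial invertible object. Then each $\cK_i$ is nondegenerate, and
\begin{equation}\label{eq:split}
\cB\simeq\cK_1\boxtimes\dots\boxtimes\cK_m\boxtimes\cB_\pt.
\end{equation}
In this case \eqref{eq:interval} says that $\cD$ is the product of $\cK_I$ with a subcategory of $\cB_\pt$.

\subsection{A constraint on weights}

Until Section \ref{ss:wi}, assume that $\cC=\cC(\fg,k)$ is irrational and not pointed, and put $\cB=\cC_R^0$. By (D2), $\cC_R$ is irrational and its invertible objects form the group $Z/H$. Let $\cA\subset\cB$ be generated by the $\ov\lambda$ with $\lambda\in Q$. It is not pointed.

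If $\cD\subset\cC_R$ is $G$-stable and not pointed, then the weights $\lambda$ with $\ov\lambda\in\cD$ span a nonpointed fusion subcategory of $\cC$. So $\cD\supset\cA$ by Sawin's theorem. Taking $\cD=\cB_\ad$ gives
\[
\cA=\cB_\ad=(\cC_R)_\ad.
\]
Conversely, a subcategory containing $\cA$ is $G$-stable, since $X_1\otimes X_2^*\in\cA$ for any two summands $X_1,X_2$ of $\ov\lambda$. Such subcategories therefore correspond to the subcategories of $\cC$ containing $\cC_\ad$ and $H$. This proves the last sentence of Theorem \ref{th:main}.

\begin{lemma}\label{lem:fixed}
The group $G$ permutes the $m$ components of $\cB$ transitively. There is a subgroup $H_0\subset H$ of order $m$ such that, for every noninvertible weight $\beta\in Q$ of $\cC$, the product $\beta\otimes\beta^*$ contains a weight fixed by $H_0$.
\end{lemma}

\begin{proof}
The join of an orbit of components is $G$-stable, so it contains $\cA$. A component outside the orbit would centralize $\cA$, and hence itself. So the action is transitive. As $G$ is abelian, all components have the same stabilizer $G_0$. Let $H_0\subset H$ be its annihilator, which has order $m$.

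A simple summand $W$ of $\ov\beta$ is noninvertible, so $\langle W\rangle$ contains a component $\cK$. By Lemma \ref{lem:comp}(i), $W\otimes W^*$ contains a noninvertible simple $X\in\cK$. Choose $\lambda\subset\beta\otimes\beta^*$ with $X\subset\ov\lambda$. Any $g$ trivial on $H_\lambda$ fixes $X$ by (D3), so it stabilizes $\langle X\rangle=\cK$. Thus $H_0\subset H_\lambda$.
\end{proof}

In the next three subsections we assume $m\geq2$ and apply Lemma \ref{lem:fixed} to a dominant root $\beta$.

\subsection{Type $A_{n-1}$ for $n\geq2$}\label{ss:A}

Here $k\geq2$. Let $\beta$ be the highest root. With indices modulo $n$, the nontrivial summands of $\beta\otimes\beta$ are among
\begin{gather*}
(k-2)\Lambda_0+\Lambda_1+\Lambda_{-1},\qquad(k-4)\Lambda_0+2\Lambda_1+2\Lambda_{-1},\\
(k-3)\Lambda_0+2\Lambda_{\pm1}+\Lambda_{\mp2}\quad(n\geq3),\qquad(k-2)\Lambda_0+\Lambda_2+\Lambda_{-2}\quad(n\geq4).
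\end{gather*}
The group $H_0$ rotates the nodes freely. A fixed weight supported on at most three nodes is therefore supported on a single orbit, of size $m\in\{2,3\}$, and has equal coefficients there.

For the first weight this forces $(n,k)=(2,4)$, $(3,3)$ or $(4,2)$, which are weakly integral. The second forces $(2,8)$, $(3,6)$ or $(4,4)$. The third is never fixed. The fourth forces $(4,4)$, $(6,3)$ or $(8,2)$. In these five remaining cases, the formula $\theta(k\Lambda_j)=e^{\pi ikj(n-j)/n}$ shows that $H=H_0$.

For $(3,6)$ and $(6,3)$ we would have $m=3$. Here $Z\cap Q=H$, so \eqref{eq:split} applies. Take noninvertible simple objects $X_i\in\cK_i$. Then $X_1$ and $X_1\otimes X_2$ are simple, have different dimensions, and are both moved by $G$. By (D2) and (D3), $Q$ contains two $H$-fixed weights. But it contains only one, namely $2\Lambda_0+2\Lambda_1+2\Lambda_2$ or $\Lambda_0+\Lambda_2+\Lambda_4$ respectively. This leaves $(\fsl_2,8)$, $(\fsl_8,2)$ and $(\fso_6,4)$, each with $|H|=2$.

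\subsection{Types $B_n$, $C_n$ and $D_n$}

In Type $B_n$ with $n\geq2$, the level is even and at least $4$. The current $J$ replaces $\ell_1$ by $k-\ell_1$. Take $\beta=(1,0,\dots,0)$. The summands of $\beta\otimes\beta$ have $\ell_1\leq2$, so $k=4$.

In Type $C_n$ with $n\geq3$, the nontrivial current acts by $\ell_i\mapsto k-\ell_{n+1-i}$. So a fixed weight has $\sum\ell_i=nk/2$. Take $\beta=(1,1,0,\dots,0)$. The summands of $\beta\otimes\beta$ have $\sum\ell_i\in\{0,2,4\}$, so $nk\in\{4,8\}$. As $(\fsp_8,1)$ is weakly integral, this leaves $(\fsp_8,2)$ and $(\fsp_{16},1)$.

In Type $D_n$ with $n\geq4$, we have $k\geq3$. Take $\beta=(1,1,0,\dots,0)$. The summands of $\beta\otimes\beta$ have integer coordinates with $\ell_1\leq2$ and $\sum|\ell_i|\leq4$. The current $J$ replaces $(\ell_1,\ell_n)$ by $(k-\ell_1,-\ell_n)$, so $J\in H_0$ forces $k=4$. If $J\notin H_0$, then $n$ is even and we may assume $J_+\in H_0$. This current acts by $\ell_i\mapsto k/2-\ell_{n+1-i}$. Hence $k$ is even and $nk/4\leq4$, so $n=k=4$, and triality returns us to the case $J\in H_0$. At level $4$ we have $\theta(J_+)=(-1)^n$. So either $H=\{\one,J\}$, or $n$ is even and $H=Z$.

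\subsection{Types $E_6$ and $E_7$}

Let $\beta$ be the highest root. For $E_6$, the nontrivial summands of $\beta\otimes\beta$ are among $\omega_2$, $2\omega_2$, $\omega_4$ and $\omega_1+\omega_6$. The currents rotate the nodes $(0,1,6)$ and $(2,3,5)$. Only the last two weights can be fixed, and only when $k=3$.

For $E_7$, they are among $\omega_1$, $2\omega_1$, $\omega_3$ and $\omega_6$. The nontrivial current exchanges the nodes $1,6$ and the nodes $3,5$, so none is fixed.

\medskip
Thus $m=1$ outside the cases listed in Theorem \ref{th:main}(a) and (b). We now find the components in those cases.

\subsection{The Fibonacci cases}\label{ss:fib}

Consider the following weights $\lambda$.
\[
\begin{array}{c|cccc}
(\fg,k)&(\fsl_2,8)&(\fsl_8,2)&(\fsp_{16},1)&(E_6,3)\\\hline
\lambda&4\Lambda_0+4\Lambda_1&\Lambda_2+\Lambda_6&\Lambda_4&\Lambda_4\\
\theta(\lambda)&e^{-4\pi i/5}&e^{4\pi i/5}&e^{4\pi i/5}&e^{-4\pi i/5}
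\end{array}
\]
Each lies in $Q$ and is fixed by $H$. The quantum Weyl formula gives $\dim\lambda=|H|\phi$, where $\phi=(1+\sqrt5)/2$. For $E_6$ this can also be read off from $\dim\omega_1=\phi+2$, $\dim\beta=\phi^3$ and $\beta\otimes\beta\cong(\omega_1\otimes\omega_6)\oplus\omega_4$. By (D3), $\ov\lambda$ is a sum of $|H|$ distinct simple objects of dimension $\phi$. In each case $Z\cap Q=H$, so $\cA$ has no nontrivial invertible object.

Let $X$ be one of these summands. Then $X\otimes X^*=\one\oplus Y$, where $Y$ is self-dual of dimension $\phi<2$, hence simple. The product $Y\otimes X$ contains $X$, with a complement of dimension $1$ which must be $\one$. So $X\cong Y$, and $\langle X\rangle$ has Fibonacci fusion rules. Such a braided category is $\cT_3$ or $\cT_3^\rev$, according to its twist \cite{Ost2}. Since $m\leq|H|$, these are all the components. Equation \eqref{eq:split} gives the first four columns of the table in Theorem \ref{th:main}(a).

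\subsection{Orthogonal Lie algebras at level 4}

\begin{lemma}\label{lem:so}
Let $\cC=\cC(\fso_N,4)$ with $N\geq5$, and $H=\{\one,J\}$. Then $\cB$ has two components, both braided equivalent to $\cT_N^\rev$.
\end{lemma}

\begin{proof}
Put $[j]=\sin(j\pi/(N+2))/\sin(\pi/(N+2))$, $d=[3]$ and $t=e^{-4\pi i/(N+2)}$. The vector representation satisfies $V\otimes V=\one\oplus\beta\oplus\nu$, with $\beta=(1,1,0,\dots)$ and $\nu=(2,0,\dots)$. We have
\[
\dim V=d+1=[2]^2,\qquad\dim\nu=2d,\qquad\dim\beta=d^2,\qquad\theta(\nu)=t,\qquad\theta(\beta)=t^2.
\]
The local modules $\ov V$ and $\ov\beta$ are simple. On the other hand $\ov\nu=X_1\oplus X_2$, where the $X_i$ have dimension $d$ and are exchanged by $G$. Put $\cD_i=\langle X_i\rangle$.

\emph{Step 1: $\cD_1$ centralizes $\cD_2$.} The product $\nu\otimes\nu^*$ is the classical one, so it contains the adjoint representation $\beta$. By dimensions, $\ov\beta\cong X_i\otimes X_j^*$ for some $i,j$. Here $i\neq j$, since $\ov\beta$ does not contain $\one$. The double braiding on this product is $\theta(\beta)/t^2=1$, as claimed.

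Consequently $\cD_1\cap\cD_2$ is symmetric, hence pointed. So $X_2\notin\cD_1$, the $X_i$ are self-dual, and $\ov\beta\notin\cD_1$. Put $A_i=\one\oplus X_i$. Then $\ov V\otimes\ov V\cong A_1\otimes A_2$, and $A_1$ is the part of this object lying in $\cD_1$. Thus $A_1$ is the internal endomorphism algebra of $\ov V$ in the $\cD_1$-module category $\cB$. In particular it is a connected separable algebra \cite{Ost}.

\emph{Step 2: the principal graph of $A_1$.} Form the bipartite graph which joins each simple $U\in\cD_1$ to the simple summands of $U\otimes\ov V$, with multiplicity. Paths of length two describe multiplication by $A_1$. So the graph is connected and has norm $[2]$. It is therefore an ADE diagram with Coxeter number $N+2$, and $\one$ is an end vertex.

Let $n=\lfloor N/2\rfloor$. Suppose every simple object of $\cD_1$ occurred in $A_1^{\otimes(n-1)}$. Then every simple object of $\cD_1\vee\cD_2$ would occur in $\ov V^{\otimes(2n-2)}$. This subcategory is $G$-stable, so it contains $\cA$, and hence the summands of $\ov\mu$ for $\mu=(2,\dots,2)$. But $\mu$ and $J\otimes\mu$ both have $\sum|\ell_i|=2n$, so neither occurs in $V^{\otimes(2n-2)}$.

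Thus some vertex is at distance at least $2n$ from $\one$, and the graph has at least $2n+1\geq N$ vertices. A diagram of Type D or E with Coxeter number $N+2\geq7$ has fewer than $N$ vertices. So the graph is a path with $N+1$ vertices.

\emph{Step 3: $\cD_1\simeq\cT_N$ as fusion categories.} This is the usual Temperley--Lieb argument. Let $X\in\cT_N$ be the spin $1$ object. The algebra $A_1$ is special symmetric Frobenius. Its structure maps define a pivotal tensor functor from the even part of the Temperley--Lieb category with loop value $[2]$ to $\cD_1$. The negligible ideal is generated by the identity of an object of dimension $0$, whose image vanishes because dimensions in $\cD_1$ are positive. We obtain a faithful tensor functor $\cT_N\to\cD_1$ with $\one\oplus X\mapsto A_1$.

By Step 2, $\dim\Hom(\one,A_1^{\otimes j})$ counts the loops of length $2j$ at an end of the path. So does $\dim\Hom(\one,(\one\oplus X)^{\otimes j})$. Hence the functor is full, and it is an equivalence. The proper subcategories of $\cT_N$ are pointed, so $\cD_1$ and $\cD_2$ are components. There are no others, since $m\leq2$.

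\emph{Step 4: the braiding.} In $\cT_N^\rev$ the object $X$ has twist $t$. It suffices to show that a braiding on $\cT_N$ with $\theta(X)=t$ is unique. It is determined by $c=c_{X,X}$, and so by the eigenvalues $c_0,c_1,c_2$ of $c$ on the summands of spin $0,1,2$. We have $c_0=t^{-1}$, $c_1^2=t^{-1}$ and $\operatorname{tr}c^{\pm1}=t^{\pm1}d$.

The space $\End(X\otimes X)$ has a basis of three Temperley--Lieb diagrams. A quarter turn exchanges $\mathrm{id}$ with the cup-cap $e$ and fixes the third diagram. It also exchanges $c$ with $c^{-1}$. Hence $c-c^{-1}=z(\mathrm{id}-e)$ for some scalar $z$. Taking traces gives $z=(t-t^{-1})/(d-1)\neq0$. Now $c_1-c_1^{-1}=z$ gives $c_1=(t^{-1}-1)/z$, and $\operatorname{tr}c$ determines $c_2$.
\end{proof}

For odd $N$, the subcategory $\cB_\pt$ is trivial, and \eqref{eq:split} gives $\cB\simeq(\cT_N^\rev)^{\boxtimes2}$.

The proof used only the fusion rules of $\cC$ and the twists of $\nu$ and $\beta$. The fusion ring of $\cC(\fsp_8,2)$ is that of $\cC(\fso_5,4)$. There $\nu$ and $\beta$ correspond to $(2,2,0,0)$ and $(1,1,0,0)$, with twists $e^{4\pi i/7}$ and $e^{8\pi i/7}$. The same proof, with $t$ inverted, gives $\cB\simeq\cT_5^{\boxtimes2}$.

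For even $N$, the subcategory $\cB_\pt$ has rank $2$. Each component contains a nontrivial invertible object, so $\cK_1\cap\cK_2=\cB_\pt$. By (B3), $\dim\cK_1\dim\cK_2=2\dim\cA=\dim\cB$. Therefore $\cK_1=\cK_2'$. By \eqref{eq:interval}, $\cK_1$ and $\cK_2$ are the only exceptional subcategories of $\cB$.

Finally let $4\mid N$ and $H=Z$. The category of local modules is the de-equivariantization of the category $\cK_1\vee\cK_2$ just described by $\cK_1\cap\cK_2$. It is generated by two copies of the nondegenerate category $\cU_N^\rev$ which centralize one another, so it is their Deligne product. For $N\geq12$, the category $\cU_N$ is its own only component, by Section \ref{ss:A} and \eqref{eq:split}. For $N=8$, Section \ref{ss:fib} gives $\cU_8^\rev\simeq\cT_3^{\boxtimes2}$.

This proves (a) and (b) for subcategories of $\cB$.

\subsection{Nonlocal modules}

Let $\cD\subset\cC_R$ be exceptional. We show that $\cD\subset\cB$. The subcategory $\cD\cap\cB$ contains $\cD_\ad$, which is not pointed because $\cC_R$ is irrational. So the set $I$ of components contained in $\cD$ is nonempty. It is proper since $\cD\not\supset\cA$, and thus $m\geq2$.

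Let $X\in\cD$ be simple of degree $g$. For $Y\in\cD\cap\cB$, (D1) gives $g(Y)\subset X\otimes Y\otimes X^*$. So $g$ preserves $I$. If $|H|$ is prime, transitivity forces $g=1$.

Otherwise $\fg=\fso_N$, $k=4$ and $H=Z\cong(\ZZ/2\ZZ)^2$. Then $\cB$ is the product of its components, and $\cD\cap\cB=\cK_I$. Take $j\notin I$ and a simple $Y\in\cK_j$. By (D1),
\[
Y\otimes X\cong X\otimes Y\cong g(Y)\otimes X.
\]
So $Y^*\otimes g(Y)\in\cK_{I^c}$ and $X\otimes X^*\in\cK_I$ share a simple summand, which must be $\one$. Thus $g$ fixes all simple objects of $\cK_j$. Since $G$ is abelian and transitive on the components, $g$ fixes all simple objects of $\cB$. For each nontrivial $h=4\Lambda_i\in H$, the weight $2\Lambda_0+2\Lambda_i$ lies in $Q$ and has stabilizer $\{\one,h\}$. By (D3), $g(h)=1$. Hence $g=1$, and Theorem \ref{th:main} is proved for irrational $\cC$.

\subsection{The weakly integral cases}\label{ss:wi}

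It remains to treat the list in Lemma \ref{lem:irr}. Observe that a fusion category has no exceptional subcategory if $X\otimes X^*$ is the same object for all noninvertible simple $X$.

This observation covers $(\fsl_2,4)$, $(\fsp_8,1)$ and $(\fsl_3,3)$. There $\cC_R^0$ is pointed and every other degree contains one simple object $X$, so $X\otimes X^*$ is the sum of the simple objects of $\cC_R^0$.

It also covers $(\fso_N,2)$ when $J\in H$. The weights with integer coordinates are invertible, or else have dimension $2$ and are fixed by $J$. They therefore give a pointed subcategory of $\cC_R$, which is the trivial part of a $\ZZ/2\ZZ$-grading. Its group is abelian, since it consists of local modules when $|H|=2$ and is a quotient of that group when $|H|=4$. This group permutes the remaining simple objects transitively. So they have a common stabilizer, and $X\otimes X^*$ is the sum of its elements.

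At level $2$ we have $\theta(J_+)=e^{\pi iN/4}$. Using triality for $N=8$, the only case left is $N=8s$ with $s\geq2$ and $H=\{\one,J_+\}$. We recall the fusion rules from \cite{NR}. The weights $Y_j=(1^j,0^{4s-j})$ with $0<j<4s$ have dimension $2$ and twist $e^{\pi ij(N-j)/N}$. They satisfy
\[
Y_i\otimes Y_j=Y_{i+j}\oplus Y_{i-j},\qquad J_+\otimes Y_j=Y_{4s-j},
\]
where $Y_j=Y_{-j}=Y_{j+N}$, $Y_0=\one\oplus J$ and $Y_{4s}=J_+\otimes Y_0$. There are also four spinor weights of dimension $2\sqrt s$. Two are fixed by $J_+$, and two are exchanged.

Put $z=\ov J$ and $y_j=\ov{Y_j}$, so that $y_j$ depends on $\pm j$ modulo $4s$. The simple objects of $\cC_R$ are:
\begin{itemize}
\item four invertible objects $\one,z,u_+,u_-$, where $y_{2s}=u_+\oplus u_-$ and $u_-=z\otimes u_+$;
\item the objects $y_j$ with $0<j<2s$, each of which has $z\subset y_j\otimes y_j$;
\item four local spinors $x_\pm$ and $z\otimes x_\pm$ of dimension $\sqrt s$, where $\ov{\omega_{4s}}=x_+\oplus x_-$;
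\item one nonlocal spinor $w$.
\end{itemize}
The grading by $P/Q\cong(\ZZ/2\ZZ)^2$ descends to $\cC_R$. Its trivial part $\cA$ is generated by the $y_j$ with $j$ even. The other three parts consist of the $y_j$ with $j$ odd, of the local spinors, and of $w$. As $w$ is alone in its degree, $w\otimes w^*$ contains every simple object of $\cA$. So $\cA=(\cC_R)_\ad$, and an exceptional subcategory $\cD$ does not contain $w$.

Suppose $\cD$ contains no spinor. It contains $z$, so it is determined by the subgroup $\{j:y_j\in\cD\}$ of $\ZZ/4s\ZZ$. Thus $\cD=\langle y_d\rangle$ with $d\mid4s$, and this is exceptional exactly when $3\leq d<2s$.

Suppose $\cD$ contains a local spinor $x$. By the grading, $\cD$ is a proper subcategory of $\cB=\cC_R^0$. The double braiding of $z$ with each local spinor is $-1$. In particular these spinors have twists $\pm\theta(x_+)$, and none is fixed by $z$.

If $z\in\cD$, then $\cD'$ contains neither $z$ nor a spinor. So its simple objects are $\one$ and one $u\in\{u_+,u_-\}$, with $u\otimes u\cong\one$. For odd $s$ we have $\theta(u)=\pm i$. The double braiding of $u$ with $x$ is then $\pm i$, so $u$ has order $4$, which is impossible. For even $s$, the object $x\otimes x^*$ has even dimension, so the stabilizer of $x$ has even order. It does not contain $z$, so $u_+$ and $u_-$ have order $2$. Their commutants have the dimension of $\cA=\langle z\rangle'$ and differ from it. Both therefore contain a spinor and are exceptional.

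If $z\notin\cD$, then $\cD\cap\cA$ has dimension at most $2$. So $s=2$, and $\cD$ is an Ising category with $x$ as its only spinor. Conversely, let $s=2$. After relabelling, $x_\pm\otimes x_\pm^*=\one\oplus u_\pm$, because $G$ exchanges the signs. These two products differ, so $x_+^*\not\cong x_-$. As $\omega_{4s}$ is self-dual, all four local spinors are self-dual, and each generates an Ising category. This completes the proof of Theorem \ref{th:main}.\qed

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] Outside case (c) of Theorem \ref{th:main}, a degenerate fusion subcategory of $\cC(\fg,k)_R^0$ is pointed, is the commutant of a pointed subcategory, is one of the two categories in case (b), or is one of the two copies of $\cT_3\boxtimes\sVec$ in $\cC(\fsl_8,2)_R^0$.
\item[(ii)] In case (b) there is a braided equivalence $(\cC_R^0)_\ad^\rev\simeq\cT_N\boxtimes_\cE\cT_N$, where $\cE=\mathrm{Rep}(\ZZ/2\ZZ)$ if $4\mid N$ and $\cE=\sVec$ otherwise. In particular $(\cC(\fsl_4,4)_R^0)_\ad\simeq\cT_6\boxtimes_\sVec\cT_6$.
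\item[(iii)] For even $n\geq6$ and $|H|=n/2$, the category $(\cC(\fsl_n,n)_R^0)_\ad$ has no nontrivial $\boxtimes_\sVec$-factorization.
\end{itemize}
\end{corollary}

\begin{proof}
Parts (i) and (iii) are read off from Theorem \ref{th:main}. In case (b), both $\cA$ and $\cK_1$ have symmetric center $\cE=\cB_\pt$, and the commutant of $\cK_1$ is $\cK_2$. So $\cA\simeq\cK_1\boxtimes_\cE\cK_2$ by \cite[Proposition 4.3]{DNO}. Lastly, $\cT_6\simeq\cT_6^\rev$ by \cite[Section 5.5]{DNO}.
\end{proof}

Part (ii) was proved in \cite{Sch} for $N\equiv2\pmod4$ with $N\geq14$. The cases $4\mid N$ and $N=6$ are Conjectures 1 and 2 there.

\section{Fusion subcategories for semisimple Lie algebras}\label{sec:prod}

By Lemma \ref{lem:irr} and the factorization of $\cC(E_7,2)$, any product of categories $\cC(\fg,k)$ and pointed modular categories can be written as
\[
\cC=\cC_0\boxtimes\cC_1\boxtimes\dots\boxtimes\cC_p,
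\]
where $\cC_0$ is weakly integral and each $\cC_j=\cC(\fg_j,k_j)$ with $j\geq1$ is irrational and not pointed. Let $H$ be any group of invertible objects of $\cC$ with trivial twist, and put $\cB=\cC_R^0$. For $j\geq1$, let $\cB_j$ be the category of local modules over the regular algebra of $H_j=H\cap\cC_j$. The components of $\cB_j$ were found in Section \ref{sec:main}. (If $H_j$ is trivial, the only one is $(\cC_j)_\ad$, by Sawin's theorem.)

\begin{theorem}\label{th:product}
The components of $\cB_1,\dots,\cB_p$ embed in $\cB$, and their images $\cK_1,\dots,\cK_m$ are all the components of $\cB$. A fusion subcategory $\cD$ containing exactly the components indexed by $I$ satisfies $\cK_I\subset\cD_\ad\subset\cK_I\vee\cS$, where $\cS$ is generated by the image of $(\cC_0)_\ad$.

If $\cC_0$ is pointed, the fusion subcategories of $\cB$ correspond bijectively to the pairs $(I,\Gamma)$, where $I\subset\{1,\dots,m\}$ and $\Gamma$ is a subgroup of the universal grading group of $(\cK_{I^c})'$. That group is abelian of order $\dim\cB_\pt/\dim(\cK_I\cap\cK_{I^c})$.
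\end{theorem}

\begin{proof}
The category $\cB$ consists of the local modules in $\cC_0\boxtimes\cB_1\boxtimes\dots\boxtimes\cB_p$ over the regular algebra of $H/(H_1\cdots H_p)$. This group meets each $\cB_j$ trivially and centralizes $(\cB_j)_\ad$. So the free module functor $F$ is a fully faithful braided functor on $(\cB_j)_\ad$, and it takes components to components. The images are distinct because they centralize one another.

Let $X\subset F(X_0\boxtimes\dots\boxtimes X_p)$ be simple and local, with the $X_j$ simple, and let $\cK$ be a component of $\cB_j$. The character group preserves $F(\cK)$ and permutes the summands of this free module transitively. So $X$ centralizes $F(\cK)$ exactly when $X_j$ centralizes $\cK$. Apply Theorem \ref{th:main}, or Sawin's theorem, to $\langle X_j\rangle$. It shows that $X_j\otimes X_j^*$ lies in the join of the components which $X_j$ does not centralize. Hence
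\[
((\cK_{I^c})')_\ad\subset\cK_I\vee\cS\qquad\text{for all }I.
\]
Any further component would centralize all the $\cK_i$ and equal its own adjoint subcategory. It would then lie in the weakly integral category $\cS$, which is impossible. Together with \eqref{eq:interval}, this proves the first paragraph.

If $\cC_0$ is pointed, then $\cS$ is trivial, so $\cK_I$ is the adjoint subcategory of $(\cK_{I^c})'$. The subcategories in the interval \eqref{eq:interval} thus correspond to the subgroups of the universal grading group \cite[Section 3]{GN}. Its order is $\dim\cB/(\dim\cK_I\dim\cK_{I^c})$. Since $\cK_I\vee\cK_{I^c}=\cB_\ad$, (B1)--(B3) give the stated formula.
\end{proof}

\section{Witt group relations in bounded rank}\label{sec:witt}

Let $\cW$ be the Witt group of nondegenerate braided fusion categories \cite{DMNO}, and $s\cW$ its slightly degenerate analogue. Let $\Sigma:\cW\to s\cW$ be the map $[\cC]\mapsto[\cC\boxtimes\sVec]$. A nonpointed slightly degenerate category is \emph{$s$-simple} if no fusion subcategory lies strictly between $\sVec$ and itself. A category is \emph{completely anisotropic} if $\one$ is its only connected \'etale algebra. We use three known results.
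\begin{itemize}
\item[(W1)] The quotient of $s\cW$ by its pointed part $s\cW_\pt$ is generated by the braided equivalence classes of completely anisotropic $s$-simple categories, subject only to the relations $[\cS][\cS^\rev]=1$. The group $\Sigma^{-1}(s\cW_\pt)$ has a finite exponent $e$ \cite[Section 5]{DNO}.
\item[(W2)] The central charge $\exp(2\pi ic/8)$ is a multiplicative Witt invariant of pseudounitary modular categories \cite[Lemma 5.27]{DMNO}. For $\cC(\fg,k)$ one has $c=\dim\fg-h^\vee\dim\fg/\kappa$.
\item[(W3)] For each $\fg$ and all sufficiently large $k$, every connected \'etale algebra in $\cC(\fg,k)$ is a sum of simple currents \cite[Main Theorem]{Gan23}.
\end{itemize}

\begin{theorem}\label{th:witt}
For each $r$ there is a number $K(r)$ with the following property. In any relation $\prod[\cC(\fg,k)]^{n_{\fg,k}}=1$ in $\cW$, taken over isomorphism classes of simple $\fg$ of rank at most $r$, one has $n_{\fg,k}=0$ whenever $k>K(r)$. In particular, the group of such relations is finitely generated.
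\end{theorem}

\begin{proof}
Let $k$ be large, and let $H$ be a maximal group of simple currents with trivial twist. By (W3), $\cB=\cC(\fg,k)_R^0$ is completely anisotropic. Put $\cA=\cB_\ad$. The common symmetric center $\cE=\cA\cap\cB_\pt$ of $\cA$ and $\cB_\pt$ has no nontrivial Tannakian subcategory, so it is trivial or $\sVec$. By Theorem \ref{th:main}, or by Sawin's theorem if $H$ is trivial, every proper fusion subcategory of $\cA$ lies in $\cE$.

If $\cE$ is trivial, then $\cB\simeq\cA\boxtimes\cB_\pt$. We put $\cS(\fg,k)=\cA\boxtimes\sVec$, which is completely anisotropic by \cite[Theorem 3.6]{DNO}. If $\cE=\sVec$, we put $\cS(\fg,k)=\cA$. In this case, the local modules over the diagonal algebra of $\cE\boxtimes\sVec$ in $\cB\boxtimes\sVec$ form $\cE'\simeq\cA\boxtimes_\sVec\cB_\pt$. In both cases $\cS(\fg,k)$ is $s$-simple and completely anisotropic, and it represents $\Sigma[\cC(\fg,k)]$ modulo $s\cW_\pt$.

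Let $\fg$ have rank $n$ and comarks $a_i^\vee$. By the Weyl denominator formula, $\dim\cS(\fg,k)$ lies between two positive multiples of $\kappa^{\dim\fg}$. Only $O(\kappa^{n-1})$ weights have a nontrivial stabilizer. So the number of simple objects of $\cS(\fg,k)$ is
\begin{equation}\label{eq:rank}
(\gamma+o(1))\frac{\kappa^n}{n!},\qquad\text{where }\gamma=\frac{\epsilon}{|Z|\,|H\cap Q|\prod_i a_i^\vee}\text{ and }\epsilon\in\{1,2\}.
\end{equation}

We claim that there are only finitely many coincidences $\cS(\fg_1,k_1)\simeq\cS(\fg_2,k_2)$ between distinct pairs of rank at most $r$, and only finitely many of the form $\cS(\fg_1,k_1)\simeq\cS(\fg_2,k_2)^\rev$. Otherwise, pass to an infinite sequence in which $\fg_1,\fg_2,\gamma_1,\gamma_2$ and the kind of coincidence are fixed. Both levels tend to infinity, since the dimensions agree. By (W1) and (W2),
\[
\frac{h_1^\vee\dim\fg_1}{\kappa_1}\mp\frac{h_2^\vee\dim\fg_2}{\kappa_2}\in\frac1e\ZZ,
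\]
with the plus sign for the second kind. This number tends to $0$, so it is eventually $0$. That excludes the second kind.

For the first kind, $\kappa_1/\kappa_2$ is eventually constant, and $\fg_1\not\cong\fg_2$ because the pairs are distinct. Comparing growth rates shows that $\fg_1$ and $\fg_2$ have the same rank $n$ and the same dimension. So they are $B_n$ and $C_n$ with $n\geq3$, or $E_6$ and one of $B_6,C_6$. Moreover $\kappa_1/\kappa_2=h_1^\vee/h_2^\vee$, and \eqref{eq:rank} gives $(h_1^\vee/h_2^\vee)^n=\gamma_2/\gamma_1$.

For $B_n$ and $C_n$, the right side is a power of $2$. The rational number $(2n-1)/(n+1)$ lies strictly between $1$ and $2$, so its $n$-th power is not. For $E_6$, the right side involves only the primes $2$ and $3$, while the ratio of dual Coxeter numbers is $12/11$ or $12/7$. This proves the claim.

By (W1), all but finitely many of the classes $[\cC(\fg,k)]$ therefore map to distinct members of a basis of $s\cW/s\cW_\pt$ modulo torsion. The finitely many other classes involve only finitely many basis elements. The theorem follows.
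\end{proof}

\section{Observations, problems and questions}\label{sec:open}

One would like Theorem \ref{th:main} for every connected \'etale algebra $A\in\cC(\fg,k)$. By (W3), Theorem \ref{th:main} and Sawin's theorem cover all $A$ at all but finitely many levels for each $\fg$. The remaining algebras are not classified in general, and our proof does not reach them, because Lemma \ref{lem:fixed} needs the action of $G$. They do produce further exceptions. For example, $\cC(\fso_{28},4)_R^0\simeq(\cU_{28}^\rev)^{\boxtimes2}$ when $|H|=4$, and taking local modules over the algebra of Type $E_8$ in each factor yields a product of two Fibonacci categories.

\begin{question}
Does $\cC(\fg,k)_A^0$ have at most four components for every simple $\fg$ and every connected \'etale algebra $A$?
\end{question}

When $\cC_0$ is not pointed, Theorem \ref{th:product} determines $\cD_\ad$ only up to the weakly integral category $\cS$. Also, the proof of Theorem \ref{th:witt} gives no explicit value of $K(r)$.

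\begin{problem}
Parametrize the fusion subcategories in Theorem \ref{th:product} when $\cC_0$ is not pointed, and determine the least possible $K(r)$.
\end{problem}

\end{document}
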